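\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[On Cluster Points and Ramsey's Theorem]
{On Cluster Points and the Weihrauch Degree\\ of Ramsey's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\In{\subseteq}
\def\dom{{\rm dom}}
\def\range{{\rm range}}
\def\J{\mathsf{J}}
\def\WKL{\mathsf{WKL}}
\def\COH{\mathsf{COH}}
\def\RT{\mathsf{RT}}
\def\CRT{\mathsf{CRT}}
\def\SRT{\mathsf{SRT}}
\def\CSRT{\mathsf{CSRT}}
\def\leqW{\leq_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
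\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short common proof of two results of Brattka and Rakotoniaina.
The first identifies the parallelization of Ramsey's theorem for $n$--element sets with the $n$--th jump
of weak K\H{o}nig's lemma. The second says that each additional color raises the Weihrauch degree of Ramsey's theorem.
Our main tool is an explicit formula for the Turing jump of a cluster point of a bounded sequence.
It turns a $k$--coloring into $k$ candidates for an infinite homogeneous set.
Choosing among the candidates gives the upper bound in the first result, and diagonalizing against them gives the second result.
We assume nothing beyond the limit lemma and elementary properties of the Turing jump.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

This note concerns the position of Ramsey's theorem in the Weihrauch lattice.
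We write $[M]^n$ for the collection of $n$--element subsets of $M\In\IN$, and we regard a number $k$ as the set of its predecessors.
A {\em coloring} is a function $c:[\IN]^n\to k$ that takes finitely many values, where $n\geq1$ and $k$ is a positive number or $\IN$.
A set $H$ is {\em homogeneous of color $i$} if $c$ is constantly $i$ on $[H]^n$.
The coloring is {\em stable} if $c(A\cup\{y\})$ is eventually constant in $y$ for each $A\in[\IN]^{n-1}$.

\begin{theorem}[Ramsey 1930~\cite{Ram30}]
Each coloring has an infinite homogeneous set.
\end{theorem}

Let $\RT_{n,k}$ be the problem of finding such a set for a given $c:[\IN]^n\to k$.
The {\em colored} problem $\CRT_{n,k}$ asks for the set together with its color.
The restrictions of these problems to stable colorings are $\SRT_{n,k}$ and $\CSRT_{n,k}$.
For a single computable instance, the arithmetical complexity of solutions was determined by Jockusch.

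\begin{theorem}[Jockusch 1972~\cite{Joc72}]
Each computable coloring of $[\IN]^n$ has an infinite homogeneous $\Pi^0_n$--set.
For $n\geq2$ one cannot replace $\Pi^0_n$ by $\Sigma^0_n$.
\end{theorem}

The uniform theory was begun by Dorais, Dzhafarov, Hirst, Mileti and Shafer \cite{DDH+16}.
They separated different numbers of colors under strong Weihrauch reducibility and asked about ordinary Weihrauch reducibility.
Brattka and Rakotoniaina answered this question and classified the parallelization.
Their two results \cite[Corollary~4.18 and Theorem~4.22]{BR17} are the subject of this note.

\begin{theorem}[Brattka and Rakotoniaina 2017~\cite{BR17}]
\label{thm:parallelization}
Let $k\geq2$ or $k=\IN$. Then
\begin{enumerate}
\item $\widehat{\RT_{n,k}}\equivW\WKL^{(n)}\equivSW\widehat{\CRT_{n,k}}$ for $n\geq1$,
\item $\widehat{\SRT_{n,k}}\equivW\WKL^{(n)}\equivSW\widehat{\CSRT_{n,k}}$ for $n\geq2$.
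\end{enumerate}
\end{theorem}

\begin{theorem}[Brattka and Rakotoniaina 2017~\cite{BR17}]
\label{thm:colors}
If $n,k\geq1$, then $\RT_{n,k}\lW\RT_{n,k+1}$.
\end{theorem}

Their proof of Theorem~\ref{thm:parallelization} splits Ramsey's theorem into a stable and a cohesive part.
It then uses the identity $\WKL'\equivW\lim*\,\COH$ from \cite{BHK17} and a formula for compositional powers of $\WKL'$ based on \cite{BGM12}.
They point out that Erd\H{o}s--Rado trees can replace cohesiveness (see also \cite{Rak15}), but this leaves the second ingredient in place.
Their proof of Theorem~\ref{thm:colors} needs in addition a theorem on products, the squashing theorem of \cite{DDH+16},
a cone avoidance theorem of Cholak, Jockusch and Slaman \cite[Theorem~12.2]{CJS01}, and a separate result for $n=1$.

Theorem~\ref{thm:colors} was found independently by Hirschfeldt and Jockusch \cite[Theorem~3.3]{HJ16} and by Patey \cite{Pat16}.
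Patey uses forcing and obtains more: for $n,k\geq2$ there is not even a non-uniform computable reduction of $\SRT_{n,k+1}$ to $\RT_{n,k}$.

We derive both theorems from two complementary observations.
The color of a homogeneous set can carry the value of any partial $k$--valued function computable in the $n$--th jump.
Conversely, the $n$--th jump of a $k$--coloring computes $k$ homogeneous sets, one of them infinite, {\em together with their jumps}.
The second observation comes from the formula
\[q'=\lim_{x\to\infty}\ \min_{y\geq x}\ \J_x(z_y),\]
which holds for a suitable cluster point $q$ of any pointwise bounded sequence $(z_y)_y$.
Here $\J_x$ is the $x$--step approximation of the Turing jump and the minimum is lexicographic.
None of the results on Ramsey's theorem quoted above is used.
We also need no basis theorem, forcing, recursion theorem or compositional product, and there is no case distinction for $k=\IN$.

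Several of the ideas are old.
Passing to a set on which colors do not depend on the last element is the method of Erd\H{o}s and Rado \cite{ER52},
and Jockusch \cite{Joc72} iterated it while controlling jumps. His argument is the closest ancestor of Proposition~\ref{prop:candidates}.
That cluster points can be found uniformly low relative to the jump is due to Brattka, Gherardi and Marcone \cite{BGM12},
who rely on the uniform version \cite{BBP12} of the low basis theorem \cite{JS72}.
The minimum in our formula expresses the preference for divergent computations that underlies the low basis theorem.
Reading an iterated limit as a coloring goes back to \cite{Joc72} and is used in \cite[Theorem~3.5]{BR17}.
What we contribute is the direct proof by the formula above and the reduction of both theorems to the same two statements.
We have not been able to compare our argument with the text of \cite{HJ16},
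and we claim no priority for the plan of diagonalizing against finitely many candidates.

Section~\ref{sec:preliminaries} fixes the notation.
The first observation is proved in Section~\ref{sec:lower} and the second in Section~\ref{sec:upper},
each followed by the corresponding half of Theorem~\ref{thm:parallelization}.
Section~\ref{sec:main} completes the proofs of both theorems.

\section{Preliminaries}
\label{sec:preliminaries}

All objects are coded in $\IN^\IN$: colorings by their tables of values, sets and trees by their characteristic functions,
and sequences by $\langle p_0,p_1,\ldots\rangle\langle j,t\rangle:=p_j(t)$, using Cantor's pairing.

\begin{definition}[Weihrauch reducibility]
For problems $f,g$ we write $f\leqW g$ if there are computable maps $\Phi,\Psi$ with the following property.
Whenever $p$ names an instance of $f$, then $\Phi(p)$ names an instance of $g$,
and for every name $r$ of a solution of the latter, $\Psi\langle p,r\rangle$ names a solution of the former.
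We write $f\leqSW g$ if $\Psi$ can be chosen to read only $r$.
\end{definition}

The {\em parallelization} $\widehat f$ asks for solutions to a whole sequence of instances of $f$.
The problem $\WKL^{(n)}$ asks for a path through an infinite binary tree $T$,
which is named by a function $h$ with $T(w)=\lim_{x_1}\cdots\lim_{x_n}h(w,x_1,\ldots,x_n)$.
Whenever we write an iterated limit, all inner limits are required to exist.

The {\em Turing jump} $p'\in2^\IN$ has $p'(i)=1$ if and only if the $i$--th machine halts with oracle $p$,
and $p^{(n)}$ is the $n$--fold Turing jump.
We define $\J_x(p)\in2^\IN$ by letting $\J_x(p)(i)=1$ if and only if $i<x$ and the $i$--th machine halts within $x$ steps,
consulting only the prefix $p|_x$. Thus $\J_x$ takes finitely many values, $\J_x(p)$ depends only on $p|_x$,
and $\J_x(p)$ increases bitwise to $p'$ as $x\to\infty$.

The objects in our proofs are functions of some input.
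We write $a\preceq b$ if {\em one machine, independent of the input}, computes $a$ from $b$.
The following textbook facts are all that we take for granted. The third is Shoenfield's limit lemma \cite{Sho59}, applied $n$ times.
Its uniform version can be found in \cite[Section~2]{Bra18}.

\begin{fact}
\label{fact:jump}
Let $n\geq0$.
\begin{enumerate}
\item $a\preceq a'$, and $a\preceq b$ implies $a'\preceq b'$.
\item $\langle a_0,a_1,\ldots\rangle\preceq b$ implies $\langle a_0',a_1',\ldots\rangle\preceq b'$.
\item $a\preceq b^{(n)}$ if and only if there is a total $h\preceq b$ such that for all $j$
\[a(j)=\lim_{x_1\to\infty}\cdots\lim_{x_n\to\infty}h(j,x_1,\ldots,x_n).\]
\end{enumerate}
\end{fact}

In particular, $p$ uniformly computes a $\WKL^{(n)}$--name of an infinite binary tree $T$ if and only if $T\preceq p^{(n)}$.

\section{Limits and Lower Bounds}
\label{sec:lower}

We begin by storing the values of a partial function in colors.
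It is important that we get a coloring also where the function is undefined.

\begin{lemma}[Coding]
\label{lem:coding}
Let $n,k\geq1$, and let $\psi:\In\IN\to k$ be computed by a fixed machine with oracle $p^{(n)}$.
There is a sequence $(c_j)_j\preceq p$ of colorings $c_j:[\IN]^n\to k$ such that,
for $j\in\dom(\psi)$, every infinite homogeneous set for $c_j$ has color $\psi(j)$.
If $n\geq2$, then all $c_j$ are stable.
\end{lemma}
\begin{proof}
Run the machine for $x$ steps on input $j$ with oracle $\J_x(p^{(n-1)})$.
Let $g(j,x)$ be its output if it produces one below $k$, and let $g(j,x):=0$ otherwise.
Then $g\preceq p^{(n-1)}$ is total and $\lim_xg(j,x)=\psi(j)$ for $j\in\dom(\psi)$.
Fact~\ref{fact:jump}(3) gives $h\preceq p$ with
\[g(j,x_1)=\lim_{x_2\to\infty}\cdots\lim_{x_n\to\infty}h(j,x_1,\ldots,x_n).\]
We may replace all values $\geq k$ of $h$ by $0$.
Put $c_j\{x_1<\cdots<x_n\}:=h(j,x_1,\ldots,x_n)$. For $n\geq2$ the innermost limit shows that $c_j$ is stable.
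If $H$ is infinite and homogeneous of color $i$, then taking the limits along $H$ gives $g(j,x_1)=i$ for all $x_1\in H$.
Hence $i=\psi(j)$ if $j\in\dom(\psi)$.
\end{proof}

A partial function is enough to steer through a tree.

\begin{proposition}[Lower bound]
\label{prop:lower}
$\WKL^{(n)}\leqSW\widehat{\CRT_{n,2}}$ for $n\geq1$, and
$\WKL^{(n)}\leqSW\widehat{\CSRT_{n,2}}$ for $n\geq2$.
\end{proposition}
\begin{proof}
Let $p$ name the tree $T$, so that $T\preceq p^{(n)}$.
Given a binary word $w$, search for a bit $b$ and a length $l>|w|$ such that no word of length $l$ in $T$ extends $wb$.
If the search succeeds, put $\psi(w):=1-b$.
Apply Lemma~\ref{lem:coding} to $\psi$, and let $i_w$ be the color returned for $c_w$.

If $w$ has infinitely many extensions in $T$, then so has $wi_w$.
Indeed, either $\psi(w)$ is undefined and both successors of $w$ have this property, or $i_w=\psi(w)$ and the other successor lacks it.
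Starting at the root and moving from $w$ to $wi_w$, we therefore compute a path from the colors alone.
\end{proof}

\section{Cluster Points and Upper Bounds}
\label{sec:upper}

We now prove the formula from the introduction.
In the next lemma and its proof, $\leq$ and $\min$ on $2^\IN$ refer to the lexicographic order.
This order is closed under limits and extends the bitwise order.

\begin{lemma}[Jump of a cluster point]
\label{lem:cluster}
Let $z=\langle z_0,z_1,\ldots\rangle$ be a pointwise bounded sequence in $\IN^\IN$. It has a cluster point $q$ with
\[q'=\lim_{x\to\infty}\ \min_{y\geq x}\ \J_x(z_y).\]
In particular, $q'\preceq z''$.
\end{lemma}
\begin{proof}
Let $m_x:=\min_{y\geq x}\J_x(z_y)$, attained at $y_x\geq x$.
Since $m_x\leq\J_x(z_{y_{x+1}})\leq m_{x+1}$, the sequence $(m_x)_x$ increases to a limit $m$.
By compactness $(z_{y_x})_x$ has a cluster point $q$, which is also a cluster point of $(z_y)_y$.
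Given $s$, pick $x\geq s$ with $z_{y_x}|_s=q|_s$. Then
\[m_s\leq\J_s(z_{y_x})=\J_s(q)\qquad\mbox{and}\qquad\J_s(q)=\J_s(z_{y_x})\leq m_x\leq m.\]
Letting $s\to\infty$ yields $m\leq q'\leq m$.
Finally, $m=\lim_x\lim_t\min_{x\leq y\leq x+t}\J_x(z_y)$ is a double limit of a function computed from $z$, so $q'\preceq z''$.
\end{proof}

The lemma spends two jumps, but it returns $q'$ rather than $q$.
Hence each step of the following induction costs just one jump.

\begin{proposition}[Candidates]
\label{prop:candidates}
Let $c$ be a coloring of $[\IN]^n$ and $M\In\IN$ an infinite set with $\langle c,M\rangle\preceq p$.
There is a sequence $G=\langle H_0,H_1,\ldots\rangle$ of subsets of $M$ with $G'\preceq p^{(n)}$ such that
\begin{enumerate}
\item each $H_i$ is homogeneous of color $i$,
\item $H_i=\emptyset$ for $i>\max\range(c)$,
\item some $H_i$ is infinite.
\end{enumerate}
\end{proposition}
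\begin{proof}
For $n=1$ take $H_i:=\{x\in M:c\{x\}=i\}$.

Assume the claim for $n$, and let $c$ be a coloring of $[\IN]^{n+1}$.
For $A\in[\IN]^n$ put $c_y(A):=c(A\cup\{y\})$ if $y>\max A$, and $c_y(A):=0$ otherwise.
The sequence $(\langle p,c_y\rangle)_{y\in M}$ is pointwise bounded and computed from $p$.
By Lemma~\ref{lem:cluster} it has a cluster point $q=\langle p,d\rangle$ with $q'\preceq p''$.
Here $d$ is a coloring of $[\IN]^n$ with values at most $\max\range(c)$.

We list an infinite set $N\In M$ in increasing order.
If $F$ is the finite set listed so far, the next element is the least $y\in M$ above all elements of $F$ such that
\[c(A\cup\{y\})=d(A)\quad\mbox{for all }A\in[F]^n.\]
Such a $y$ exists because $d$ is a cluster point of $(c_y)_{y\in M}$.
Thus $\langle d,N\rangle\preceq q$, and $c(B)=d(B\setminus\{\max B\})$ for all $B\in[N]^{n+1}$.
So a subset of $N$ that is homogeneous for $d$ is homogeneous for $c$ of the same color.
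The sequence $G$ provided by the induction hypothesis for $d$, $N$ and $q$ therefore satisfies (1)--(3) for $c$, and
\[G'\preceq q^{(n)}=(q')^{(n-1)}\preceq(p'')^{(n-1)}=p^{(n+1)}.\qedhere\]
\end{proof}

We apply this to each member of a sequence of colorings, with $M=\IN$ and with the coloring itself as oracle.
Fact~\ref{fact:jump}(2) then gives the form that we will use.

\begin{corollary}[Candidates for sequences]
\label{cor:candidates}
Let $(c_j)_j\preceq p$ be a sequence of colorings of $[\IN]^n$.
There are sequences $G_j=\langle H_{j,0},H_{j,1},\ldots\rangle$ satisfying {\rm(1)--(3)} for $c_j$,
such that $\langle G_0',G_1',\ldots\rangle\preceq p^{(n)}$.
\end{corollary}

Selecting an infinite candidate is a task for weak K\H{o}nig's lemma.

\begin{proposition}[Upper bound]
\label{prop:upper}
$\widehat{\CRT_{n,\IN}}\leqSW\WKL^{(n)}$ for $n\geq1$.
\end{proposition}
\begin{proof}
Apply Corollary~\ref{cor:candidates} to the input $p=\langle c_0,c_1,\ldots\rangle$.
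Let $T_j$ be the tree of all words $w$ such that, for some $i$, the set $H_{j,i}$ has an element $\geq|w|$
and $w$ is a prefix of the binary sequence $0^i1H_{j,i}$.
This tree is c.e.\ in $G_j$ and so is decided by $G_j'$.
By (2), only finitely many $i$ contribute to it.
Hence its paths are exactly the sequences $0^i1H_{j,i}$ with $H_{j,i}$ infinite, and by (3) there is at least one.

Let $T$ consist of the words $w$ such that, for each $j$, the defined part of the column $w\langle j,0\rangle w\langle j,1\rangle\cdots$ lies in $T_j$.
Then $T\preceq p^{(n)}$, so $p$ computes a $\WKL^{(n)}$--name of $T$.
The paths of $T$ are the tuples of paths of the $T_j$.
By (1), each of them displays an infinite homogeneous set and its color for every $c_j$.
\end{proof}

\section{Parallelization and Increasing Numbers of Colors}
\label{sec:main}

The classification of the parallelization is now immediate.

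\begin{proof}[Proof of Theorem~\ref{thm:parallelization}]
Propositions~\ref{prop:lower} and \ref{prop:upper} give
\[\WKL^{(n)}\leqSW\widehat{\CRT_{n,2}}\leqSW\widehat{\CRT_{n,k}}\leqSW\widehat{\CRT_{n,\IN}}\leqSW\WKL^{(n)},\]
where the middle reductions are inclusions of problems.
For $n\geq2$ the same chain holds with $\CSRT$ in the second and third terms.
The colored and uncolored problems are Weihrauch equivalent, since the color of a homogeneous set can be read off
from the coloring and any $n$ elements of the set.
\end{proof}

Since $\RT_{n,k}\leqSW\RT_{n,k+1}$ is trivial, Theorem~\ref{thm:colors} follows from the next result.
The idea is that $k$ candidates can account for only $k$ of the $k+1$ colors.

\begin{theorem}[Separation of colors]
\label{thm:separation}
$\RT_{n,k+1}\nleqW\RT_{n,k}$ for $n,k\geq1$. If $n\geq2$, then even $\SRT_{n,k+1}\nleqW\RT_{n,k}$.
\end{theorem}
\begin{proof}
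Let $(\varphi_j)_j$ list the partial functions computable in $\emptyset^{(n)}$.
Put $\psi(j):=\varphi_j(j)$ if this value is defined and at most $k$, and leave $\psi(j)$ undefined otherwise.
Lemma~\ref{lem:coding} turns $\psi$ into a computable sequence of colorings $c_j:[\IN]^n\to k+1$, which are stable if $n\geq2$.

Suppose that $\Phi,\Psi$ witness one of the two reductions.
Then the $\Phi(c_j)$ form a computable sequence of $k$--colorings.
Let $G_j=\langle H_{j,0},H_{j,1},\ldots\rangle$ be their candidates from Corollary~\ref{cor:candidates}.
For each $i<k$ consider the following computation with oracle $G_j$:
search for $n$ distinct numbers at which $\Psi\langle c_j,H_{j,i}\rangle$ has the value $1$,
and output the color that $c_j$ gives to the set of these numbers.
The jump $G_j'$ decides which of these $k$ computations halt.
Hence $\emptyset^{(n)}$ computes the total function
\[f(j):=\mbox{the least number in $\{0,\ldots,k\}$ that none of them outputs}.\]

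Let $f=\varphi_e$. Then $\psi(e)=f(e)$, so every infinite homogeneous set for $c_e$ has color $f(e)$.
By (1)--(3), some $H_{e,i}$ with $i<k$ is an infinite homogeneous set for $\Phi(c_e)$.
For this $i$ the set $\Psi\langle c_e,H_{e,i}\rangle$ is infinite and homogeneous for $c_e$,
so the $i$--th computation outputs $f(e)$. This contradicts the definition of $f$.
\end{proof}

\section{Conclusion}

Both theorems rest on the fact that the coding in Lemma~\ref{lem:coding} and the candidates in Proposition~\ref{prop:candidates}
involve the same number of jumps. After parallelization the number of colors plays no role and the two bounds meet.
For a single instance one can count the candidates, and this separates $k+1$ colors from $k$.
The proof of Theorem~\ref{thm:separation} uses only the color of the set returned by $\Psi$,
so $\RT_{n,k}$ cannot even find a color for which a given $(k+1)$--coloring has an infinite homogeneous set.
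The argument depends on having a single functional $\Psi$, and it does not yield Patey's non-uniform separation.

\end{document}
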